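\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prb}[thm]{Problem}
\newtheorem{uprb}[thm]{Unsolved Problem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\theenumi}{{\rm(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\prism}{\overline{C_6}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\PM}{\operatorname{PM}}
\newcommand{\fw}{\operatorname{fw}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Recognizing Solid, $\prism$-free and $K_4$-free\\ Matching Covered Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A matching covered graph is \emph{solid} if all its separating cuts are tight, and is \emph{$J$-free} if it does not have $J$ as a conformal minor. Lucchesi, Carvalho, Kothari and Murty~\cite{lckm} proved that every nonsolid matching covered graph has the prism $\prism$, the bicorn, the tricorn or the Petersen graph as a conformal minor. They deduced that recognizing solid bricks and recognizing $\prism$-free bricks are equivalent problems. They left both unsolved, along with the corresponding problem for $K_4$.

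\smallskip
We give their theorem an algorithmic form. Given a matching covered graph on $n$ vertices, we either conclude that it is solid or find one of the four conformal minors. This is done in randomized polynomial time with one-sided error, and also deterministically in time $2^{O(\log^6 n)}$. The same bounds hold for recognizing $\prism$-free graphs and $K_4$-free graphs. Whether these problems lie in $\mathcal P$ remains open.

\smallskip
The result on $K_4$ rests on a characterization of all $K_4$-free graphs, planar or not. Let $c(M,N)$ be the number of components of the union of two perfect matchings. A matching covered graph is $K_4$-free if and only if $c(M_1,M_2)+c(M_2,M_3)+c(M_3,M_1)\equiv n/2 \pmod 2$ for every three perfect matchings.
\end{abstract}

\tableofcontents

\section{Background and Preliminaries}

\subsection{Matching covered graphs}

Our terminology is that of~\cite{lckm}. Graphs have no loops. A connected graph with at least one edge is \emph{matching covered} if each edge belongs to a perfect matching. Let $G$ be such a graph, and let $\partial(X)$ be the set of edges between $X\subset V(G)$ and its complement $\overline X$. Shrinking either shore to a vertex gives the two \emph{contractions} $G/X$ and $G/\overline X$. The cut $\partial(X)$ is \emph{trivial} if a shore is a singleton, \emph{separating} if both contractions are matching covered, and \emph{tight} if each perfect matching has exactly one edge in it.

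A matching covered graph whose tight cuts are all trivial is a \emph{brace} or a \emph{brick}, according as it is bipartite or not. A graph $G$ of order at least four is a brick if and only if it is $3$-connected and $G-u-v$ has a perfect matching for all distinct $u,v$~\cite{elp}. Repeated contraction along nontrivial tight cuts reduces a matching covered graph to a list of bricks and braces. This list is unique up to multiple edges and can be found in polynomial time~\cite{elp,lov87}.

Multiple edges do not affect the properties we wish to recognize. Throughout, therefore, $G$ is simple, its vertex set is $V=\{1,\dots,n\}$, and its edge set is $E$. Auxiliary cubic graphs may have multiple edges.

\subsection{Solid bricks}

A matching covered graph is \emph{solid} if its separating cuts are all tight. Solid bricks are the bricks whose perfect matching polytopes can be described without odd set constraints~\cite{clm04}.

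\begin{thm}[\cite{clm02}]\label{thm:solid-bricks}
A matching covered graph is solid if and only if all its bricks are solid.
\end{thm}

\begin{thm}[Reed and Wakabayashi, see \cite{clm04}]\label{thm:rw}
A brick $G$ is nonsolid if and only if there are vertex-disjoint odd cycles $C_1,C_2$ for which $G-V(C_1)-V(C_2)$ has a perfect matching.
\end{thm}

\begin{prb}[\cite{lckm}]\label{prb:solid}
Characterize solid bricks, and determine the complexity of recognizing them.
\end{prb}

The simple planar solid bricks are the odd wheels~\cite{clm06}. Carvalho, Kothari, Wang and Lin~\cite{ckwl} treated graphs in which any two perfect matchings differ in a single cycle. Zhang and Li~\cite{zl} recently proved that a simple solid brick has at most $2n-2$ edges. The recognition problem is recorded as still open by Silina~\cite{sil}.

\subsection{Conformal minors}

A \emph{bi-subdivision} of a graph $J$ has a path of odd length in place of each edge of $J$. A subgraph $H$ of $G$ is \emph{conformal} if $G-V(H)$ has a perfect matching. If $G$ contains a conformal bi-subdivision of a matching covered graph $J$, then $J$ is a \emph{conformal minor} of $G$, and $G$ is \emph{$J$-based}. Otherwise $G$ is \emph{$J$-free}.

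Replacing one, two or three vertices of $K_4$ by triangles gives the cubic graphs $\prism$, the \emph{bicorn} and the \emph{tricorn}. These three and the Petersen graph are the \emph{basic nonsolid bricks}. A \emph{staircase} is formed from a ladder with at least two rungs by adding two adjacent vertices, one joined to both ends of the first rung and the other to both ends of the last.

The `only if' part of the next statement is the Main Theorem of~\cite{lckm}; the converse is also noted there.

\begin{thm}[\cite{lckm}]\label{thm:lckm}
A matching covered graph is nonsolid if and only if some basic nonsolid brick is a conformal minor of it.
\end{thm}

\begin{thm}[\cite{km,lckm}]\label{thm:prism}
A simple brick is $\prism$-free if and only if it is solid, or is a staircase of order divisible by four, the tricorn or the Petersen graph.
\end{thm}

We also need two results of Kothari and Murty.

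\begin{thm}[\cite{km}]\label{thm:km-bricks}
Let $J$ be a cubic brick. A matching covered graph is $J$-free if and only if all its bricks are $J$-free.
\end{thm}

\begin{thm}[\cite{km}]\label{thm:km-planar}
A simple plane brick is $K_4$-free if and only if exactly two of its faces are odd.
\end{thm}

\begin{prb}[\cite{lckm}]\label{prb:free}
Characterize the $K_4$-free bricks and the $\prism$-free bricks.
\end{prb}

Recent accounts of Problem~\ref{prb:free} appear in~\cite{jrdk,klls}. The first of these papers solves the analogous problem for the cubic graph on two vertices.

\subsection{The perfect matching polytope}\label{sec:polytope}

We identify perfect matchings with their incidence vectors, and denote their convex hull by $\PM(G)$. By Edmonds' theorem~\cite{edm}, which allows multiple edges, this polytope is defined by $x\ge0$, by $x(\partial(v))=1$ for each vertex $v$, and by $x(\partial(X))\ge1$ for each odd set $X$.

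Suppose that $M\triangle N$ consists of $r$ cycles. The perfect matchings contained in $M\cup N$ span a face which is an $r$-dimensional cube with centre $(M+N)/2$. This is therefore the smallest face containing $M$ and $N$. In particular, $M$ and $N$ are adjacent exactly when $r=1$~\cite{chv}.

We shall also use the standard fact that the binary cycle space of the graph of a polytope is generated by the boundaries of its $2$-dimensional faces. (It expresses the vanishing of the first homology group of a convex set.)

\subsection{The results and their antecedents}

\begin{thm}[\textsc{Main Theorem}]\label{thm:main}
Let $\mathcal J$ be the set of basic nonsolid bricks, or $\{\prism\}$, or $\{K_4\}$. Given a matching covered graph $G$ of order $n$, one can find in $G$ a conformal bi-subdivision of a member of $\mathcal J$, or report that there is none,
\begin{enumerate}
\item by a randomized polynomial-time algorithm, whose only possible error is a false report that there is none, made with probability at most $2^{-n}$; and
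\item by a deterministic algorithm that runs in time $2^{O(\log^6 n)}$.
\end{enumerate}
In particular, the recognition problems for solid, $\prism$-free and $K_4$-free matching covered graphs are in co-$\mathcal{RP}$ and are solvable in deterministic quasi-polynomial time.
\end{thm}

Thus none of the three problems is co-$\mathcal{NP}$-complete unless $\mathcal{NP}=\mathcal{RP}$. We know of no earlier subexponential algorithm for any of them, even a randomized one.

For perfect matchings $M$ and $N$, let $c(M,N)$ be the number of components of the graph $(V,M\cup N)$.

\begin{thm}[\textsc{Parity Theorem}]\label{thm:parity}
A matching covered graph of order $n$ is $K_4$-free if and only if every three of its perfect matchings satisfy
\[
c(M_1,M_2)+c(M_2,M_3)+c(M_3,M_1)\equiv n/2 \pmod 2 .
\]
\end{thm}

Sections~\ref{sec:solid} and~\ref{sec:k4} turn solidity and $K_4$-freeness into polynomial identities, Section~\ref{sec:pit} shows how to test these identities, and Section~\ref{sec:main} completes the proof of the Main Theorem.

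Several ideas are borrowed. Random evaluation of the Tutte matrix is due to Lov\'asz~\cite{lov79}. Cancellation by reversing cycles in characteristic two was exploited by Bj\"orklund~\cite{bjo}. Valiant's computation of permanents modulo powers of two~\cite{val} was applied to disjoint paths and even cycles in~\cite{bh,bhk}; see also~\cite{chen} on sums over odd permutations. The closest result of this kind is that of Pant and Singh~\cite{ps}, who showed that recognizing Pfaffian graphs is in co-$\mathcal{RP}$. The imbalance of oriented cycles was linked to odd subdivisions of $K_4$ by Gerards~\cite{ger}. In Section~\ref{sec:pit}, the use of shifts, derivatives and extremal monomials to find a monomial with few variables comes from identity testing~\cite{ass,fs}, and improving an evaluation one variable at a time goes back to Geelen~\cite{gee}. We have not seen the Halving Lemma~(\ref{lem:halving}) elsewhere.

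\section{A Determinantal Test for Solid Bricks}\label{sec:solid}

\subsection{Weighted sums of permutations}

Let $G$ have a perfect matching. Assign an indeterminate $x_e$ to each edge $e$, and work over $\FF$. Let $A=A(x)$ be the symmetric $n\times n$ matrix with $A_{uv}=x_{uv}$ for $uv\in E$, and with zeros elsewhere.

A \emph{$2$-matching} is a spanning subgraph $F$ whose components are single edges and cycles. Its monomial $w(F)$ is the product of $x_e^2$ over the single edges and of $x_e$ over the edges of the cycles. Distinct $2$-matchings have distinct monomials.

Let $\Pi$ be the set of permutations $\pi$ of $V$ such that $v\pi(v)\in E$ for all $v$. These edges form a $2$-matching $F_\pi$, and $\prod_vA_{v\pi(v)}=w(F_\pi)$. A $2$-matching with $r$ cycles arises from $2^r$ permutations, one for each choice of senses of traversal. Hence
\[
\det A=Z^2,\qquad\text{where } Z:=\sum_M x^M \text{ and } x^M:=\prod_{e\in M}x_e ,
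\]
the sum being over the perfect matchings. In particular, $B:=A^{-1}$ exists.

For each ordered pair $(u,v)$ of adjacent vertices, let $y_{uv}(\pi)$ be $1$ if $\pi(u)=v$, and $0$ otherwise. A \emph{weight} is a polynomial $\phi$ over $\FF$ in the $y_{uv}$, and its \emph{sum} is
\[
S(\phi):=\sum_{\pi\in\Pi}\phi(\pi)\,w(F_\pi).
\]
An \emph{expression} is a polynomial $g$ in the $x_e$ and in $n^2$ further indeterminates $b_{uv}$. Its \emph{value} $\hat g$ is the rational function of $x$ obtained by substituting $B_{uv}$ for $b_{uv}$.

\begin{lem}\label{lem:jacobi}
Fix $k$. Given a weight $\phi$ of degree at most $k$, one can write down in polynomial time an expression of degree at most $2k$ whose value is $S(\phi)/\det A$.
\end{lem}
\begin{proof}
By linearity, and as $y_{uv}^2=y_{uv}$ on $\Pi$, it is enough to consider a product of distinct variables. We claim that
\[
S(y_{u_1v_1}\cdots y_{u_jv_j})=\det A\cdot x_{u_1v_1}\cdots x_{u_jv_j}\cdot\det\,(B_{v_iu_l})_{1\le i,l\le j}.
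\]
If two of the $u_i$ or two of the $v_i$ coincide, both sides vanish. Otherwise the left side is $\prod_i x_{u_iv_i}$ times the minor of $A$ that omits the rows $u_i$ and the columns $v_i$. The claim is then Jacobi's formula for complementary minors.
\end{proof}

\subsection{Two polynomials}

Fix an orientation $\vec G$ of $G$. For a cycle $C$ with a sense of traversal, let $\fw(C)$ be the number of its forward edges, and let $\ell(C):=2\fw(C)-|C|$. Then $\ell(C)$ has the parity of $|C|$, and changes sign when the sense is reversed. For an even cycle we may thus define
\[
\omega(C):=\ell(C)/2 \bmod 2 .
\]
If a $2$-matching has just one cycle, that cycle is even, because $n$ is even. Define
\[
P:=\sum_{\substack{F\text{ has exactly two}\\ \text{cycles, both odd}}}w(F),
\qquad\qquad
Q:=\sum_{\substack{F\text{ has exactly}\\ \text{one cycle, }C}}\omega(C)\,w(F).
\]

For $\pi\in\Pi$, let $\fw(\pi)$ be the number of arcs $(u,v)$ of $\vec G$ with $\pi(u)=v$. Let $\operatorname{inv}(\pi)$ be the number of inversions of $\pi$, and $\tr(\pi)$ the number of its $2$-cycles. Modulo two, set
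\[
\alpha(\pi):=\binom{\fw(\pi)}{2}+\binom{n/2}{2},
\qquad
\kappa(\pi):=\operatorname{inv}(\pi)+\tr(\pi).
\]
Each of $\binom{\fw}{2}$, $\operatorname{inv}$ and $\tr$ is a sum of products of two of the $y_{uv}$. So $\alpha$ and $\kappa$ are weights of degree at most two. The parity of a permutation is that of the number of its cycles of even length. Consequently $\kappa(\pi)$ is the parity of the number of even cycles of $F_\pi$.

\begin{lem}\label{lem:PQ}
$P=S(\alpha(1+\kappa))$ and $Q=S(\alpha\kappa)$.
\end{lem}
\begin{proof}
Let $F$ be a $2$-matching with cycles $C_1,\dots,C_r$. We compute the sum of $\alpha(\pi)$ over the permutations with $F_\pi=F$. If $r=0$, then $\fw(\pi)=n/2$ and the sum is zero.

Suppose that $r\ge1$. The constant term of $\alpha$ then cancels. Let $a$ be the value of $\fw$ at one of the permutations. Reversing $C_i$ adds $\ell_i=\pm\ell(C_i)$ to it, so the sum is
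\[
\sum_{I\subseteq\{1,\dots,r\}}\binom{a+\sum_{i\in I}\ell_i}{2}.
\]
Modulo two, this is the $r$-th finite difference at $a$, with steps $\ell_1,\dots,\ell_r$, of the quadratic polynomial $\binom{X}{2}$. For $r\ge3$ it is zero. For $r=2$ it is $\ell_1\ell_2$, which is odd exactly when both cycles are odd. For $r=1$ it is $a\ell_1+\binom{\ell_1}{2}$, which is congruent to $\omega(C_1)$ since $\ell_1$ is even.

Thus $S(\alpha)=P+Q$. Finally, $\kappa(\pi)$ depends only on $F_\pi$; it is $0$ on the $2$-matchings counted by $P$, and $1$ on those counted by $Q$.
\end{proof}

Theorem~\ref{thm:rw} and the two lemmas give the following.

\begin{thm}\label{thm:solid-test}
A brick is solid if and only if $P=0$. Moreover, $P/\det A$ is the value of an expression of degree at most eight that can be constructed in polynomial time.\qed
\end{thm}

\section{Characterization of $K_4$-free Graphs}\label{sec:k4}

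For perfect matchings $M$ and $N$ of $G$, put
\[
\delta(M,N):=n/2-c(M,N)=\sum_{C}\bigl(|C|/2-1\bigr),
\]
where $C$ ranges over the cycles of $M\triangle N$. A triple of perfect matchings is \emph{odd} if $\delta(M_1,M_2)+\delta(M_2,M_3)+\delta(M_3,M_1)$ is odd. The odd triples are precisely those that violate the congruence in the Parity Theorem.

\subsection{Triangular faces}

A cubic graph $J$ with a proper $3$-edge-colouring is \emph{facial} if its three colour classes form the vertex set of a face of $\PM(J)$. Let $z_J$ be the vector with all entries $1/3$, the average of the colour classes. Then $J$ is facial if and only if every convex combination of perfect matchings that equals $z_J$ uses colour classes only.

\begin{lem}\label{lem:facial}
Every facial cubic graph $J$ of order at least four can be obtained from $K_4$ by repeatedly replacing a vertex by a triangle.
\end{lem}
\begin{proof}
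We use induction on the order of $J$. Note that the shores of a $3$-edge cut of a cubic graph are odd.

\smallskip\noindent\textsc{Case 1.} \textsl{Every $3$-edge cut of $J$ is trivial.}

The only constraints of Edmonds' system that $z_J$ satisfies with equality are the degree equations. The smallest face containing $z_J$ therefore has dimension $|E(J)|$ minus the rank of those equations, which is at least $|V(J)|/2$. This face is a triangle, so $J$ has four vertices. If two colour classes paired the vertices in the same way, $J$ would be bipartite, the rank would be at most three, and the dimension would be at least three. Hence $J=K_4$.

\smallskip\noindent\textsc{Case 2.} \textsl{The graph $J$ has a nontrivial $3$-edge cut $\partial(X)$.}

Each colour class meets the cut, so its three edges have distinct colours, and both contractions inherit a colouring. We claim that both are facial.

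Let $J':=J/\overline X$, and write $z_{J'}$ as a convex combination of perfect matchings of $J'$. Each of these has exactly one edge in the cut. Extend it to a perfect matching of $J$ by adding the edges of $J[\overline X]$ that have the colour of that edge. Each colour is used with total coefficient $1/3$, so the extended combination equals $z_J$. As $J$ is facial, only colour classes occur. Thus $J'$ is facial, and by symmetry so is $J/X$.

Now choose $X$ minimal. Then $J'$ has no nontrivial $3$-edge cut, and so is $K_4$ by Case~1. Hence $J$ arises from $J/X$ by replacing a vertex by a triangle, and the induction hypothesis applies to $J/X$.
\end{proof}

The colouring argument in the next proof is a special case of a parity observation of Fisk~\cite{fisk}.

\begin{lem}\label{lem:facial-k4}
A facial cubic graph $J$ whose order is divisible by four is $K_4$-based.
\end{lem}
\begin{proof}
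Consider the replacement of a vertex $v$ of a simple planar cubic brick $J'$ by a triangle. The new graph is simple, planar and $3$-connected. Delete two of its vertices, $p$ and $q$. If neither lies on the triangle, a perfect matching of $J'-p-q$ extends to what remains. If only $p$ does, a perfect matching of $J'-v-q$ extends. If both do, use a perfect matching of $J'$ containing the edge that leaves the third vertex of the triangle. So the new graph is a brick. By Lemma~\ref{lem:facial}, $J$ is a simple planar brick, obtained from $K_4$ by an even number of replacements.

Give the four faces of $K_4$ four different colours. At each replacement, give the new triangle the colour that is missing from the three faces at the replaced vertex. The faces at any vertex then continue to have distinct colours. A replacement lengthens by one a face of each of three colours, and creates an odd face of the fourth. It thus changes, for every colour, the parity of the number of odd faces of that colour.

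It follows that $J$ has an odd number of odd faces of each colour, and hence at least four odd faces. Theorem~\ref{thm:km-planar} completes the proof.
\end{proof}

\begin{lem}[\textsc{Lemma on Odd Triples}]\label{lem:odd-triple}
If $G$ has an odd triple, then $G$ is $K_4$-based.
\end{lem}
\begin{proof}
Label each edge $MN$ of $\PM(G)$ with $\delta(M,N)$. For arbitrary $M$ and $N$, switching the cycles of $M\triangle N$ one at a time gives a path whose labels add up to $\delta(M,N)$. An odd triple therefore yields a closed walk with odd label sum. By Section~\ref{sec:polytope}, the boundary of some $2$-dimensional face has odd label sum.

If that face had two nonadjacent vertices $M$ and $N$, it would be the square spanned by the perfect matchings in $M\cup N$. Opposite sides of this square have equal labels, so the sum would be even. The face is thus a triangle, and its vertices $M_1,M_2,M_3$ form an odd triple.

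Let $H$ be the union of the three cycles $M_i\triangle M_j$. The common edges of the three matchings form a perfect matching of $G-V(H)$. Each edge of $H$ lies in exactly two of the three cycles. The label sum is therefore $|E(H)|-3$, and so $|E(H)|$ is even.

Each of the three cycles is the symmetric difference of the other two, whence $H$ is connected. Its degrees are two and three, and it is not a cycle because it has three perfect matchings. At a vertex of degree three, each edge belongs to exactly one $M_i$. Leave such a vertex along its $M_i$-edge and continue until a vertex of degree three is reached. The edges traversed belong alternately to $M_i$ alone and to both of the other matchings. Hence their number is odd and the last one is in $M_i$; in particular, the walk does not end where it began.

Thus $H$ is a bi-subdivision of a loopless cubic graph $J$, on which $M_1,M_2,M_3$ induce a proper $3$-edge-colouring. The natural bijection between the perfect matchings of $J$ and those of $H$ is affine. It identifies $\PM(J)$ with the face of $\PM(G)$ supported on $M_1\cup M_2\cup M_3$. Consequently $J$ is facial.

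Since $3|V(J)|/2=|E(J)|\equiv|E(H)|\equiv0\pmod 2$, the order of $J$ is divisible by four. By Lemma~\ref{lem:facial-k4}, $J$ is $K_4$-based. So is its bi-subdivision $H$, and so is $G$, in which $H$ is conformal.
\end{proof}

\subsection{Proof of the Parity Theorem}

We prove the theorem together with an algebraic form of it. Given an edge $e$, write $Z=Z_0+Z_1$ and $Q=Q_0+Q_1+Q_2$, where the part with subscript $i$ consists of the terms of degree $i$ in $x_e$. Define
\[
R_e:=Q_1^2+Q_1Z_0Z_1+Q_0Z_1^2+Q_2Z_0^2 .
\]

\begin{thm}\label{thm:k4-test}
For a matching covered graph $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is $K_4$-free;
\item $G$ has no odd triple;
\item $R_e=0$ for every edge $e$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $(-1)^{\sigma(M)}$ be the sign of the perfect matching $M$ in the Pfaffian associated with $\vec G$. If $M\triangle N$ is a single cycle $C$, then $M$ and $N$ have the same sign if and only if $\fw(C)$ is odd~\cite[Section~8.3]{lp}. As $\omega(C)\equiv\fw(C)-|C|/2$, this means that
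\begin{equation}\label{eq:sign}
\omega(C)\equiv\sigma(M)+\sigma(N)+\delta(M,N)\pmod 2 .
\end{equation}

Lemma~\ref{lem:odd-triple} shows that (i) implies (ii).

\smallskip
Assume (ii). Fix a perfect matching $M_0$, and set $\gamma(M):=\sigma(M)+\delta(M,M_0)$ in $\FF$. By (ii) and~\eqref{eq:sign}, $\gamma(M)+\gamma(N)=\omega(C)$ whenever $M\triangle N$ is a single cycle $C$. In general, then, $\gamma(M)+\gamma(N)$ is the sum of $\omega$ over the cycles of $M\triangle N$, and depends only on $M\cup N$.

Let $\Gamma:=\sum_M\gamma(M)x^M$. The product $\Gamma(\Gamma+Z)$ is the sum of $x^Mx^N$ over the unordered pairs $\{M,N\}$ with $\gamma(M)\ne\gamma(N)$. A $2$-matching with $r\ge1$ cycles, all even, is the union of $2^{r-1}$ unordered pairs, and either all or none of them are counted. Only the terms with $r=1$ survive, and we obtain
\[
Q=\Gamma^2+\Gamma Z .
\]
Write $\Gamma=\Gamma_0+\Gamma_1$ according to the degree in $x_e$. Then
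\[
Q_0=\Gamma_0^2+\Gamma_0Z_0,\qquad
Q_1=\Gamma_0Z_1+\Gamma_1Z_0,\qquad
Q_2=\Gamma_1^2+\Gamma_1Z_1 .
\]
Substitution gives $Q_1^2+Q_1Z_0Z_1=Q_0Z_1^2+Q_2Z_0^2$, which is (iii).

\smallskip
Finally, suppose that (i) fails. Let $H$ be a conformal bi-subdivision of $K_4$, and let $M$ be a perfect matching of $G-V(H)$. Set to zero all variables outside $E(H)\cup M$. Exactly three perfect matchings $M_1,M_2,M_3$ survive; call their monomials $m_1,m_2,m_3$. Each $M_i\triangle M_j$ is a cycle, and $Q$ becomes $\sum_{i<j}\omega_{ij}m_im_j$, where $\omega_{ij}:=\omega(M_i\triangle M_j)$. Since $H$ consists of six odd paths, \eqref{eq:sign} gives
\[
\omega_{12}+\omega_{13}+\omega_{23}\equiv|E(H)|-3\equiv1 \pmod 2.
\]
Let $e$ be the edge of $M_1$ at a vertex of degree three in $H$. It lies in neither $M_2$ nor $M_3$. So $Z_1=m_1$, $Z_0=m_2+m_3$, $Q_2=0$, $Q_1=m_1(\omega_{12}m_2+\omega_{13}m_3)$ and $Q_0=\omega_{23}m_2m_3$. Therefore $R_e$ specializes to
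\[
(\omega_{12}+\omega_{13}+\omega_{23})\,m_1^2m_2m_3\ne0,
\]
and (iii) fails.
\end{proof}

The equivalence of (i) and (ii) is Theorem~\ref{thm:parity}. Condition (iii) is the one we shall test.

\begin{prp}\label{prp:Re}
For each edge $e=uv$, the function $R_e/(\det A)^2$ is the value of an expression of degree at most twenty that can be constructed in polynomial time.
\end{prp}
\begin{proof}
The weight $\phi_1:=y_{uv}+y_{vu}$ indicates that $e$ lies on a cycle of $F_\pi$, and $\phi_2:=y_{uv}y_{vu}$ indicates that $e$ is a component of $F_\pi$. By Lemma~\ref{lem:PQ} and the identity $S(1)=Z^2$,
\begin{gather*}
Q_0=S(\alpha\kappa(1+\phi_1+\phi_2)),\qquad Q_1=S(\alpha\kappa\phi_1),\qquad Q_2=S(\alpha\kappa\phi_2),\\
Z_1^2=S(\phi_2),\qquad Z_0^2=S(1+\phi_2).
\end{gather*}
Also $Z_0Z_1=S(y_{uv}(1+y_{vu}))$. Indeed, on either side only $2$-matchings with $e$ on a cycle occur, and one with $r$ cycles occurs $2^{r-1}$ times if at all. Both sides are thus the sum of $w(F)$ over the $F$ whose unique cycle contains $e$. Now apply Lemma~\ref{lem:jacobi}.
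\end{proof}

\section{Testing the Identities}\label{sec:pit}

\begin{thm}\label{thm:pit}
Fix $k\ge1$. Given a graph $G$ with a perfect matching and an expression $g$ over $\FF$ of degree at most $k$, the problem of deciding whether $\hat g=0$ is in co-$\mathcal{RP}$, and can be solved deterministically in time $2^{O(\log^6 n)}$.
\end{thm}

The entries of $(\det A)B$ are polynomials of degree less than $n$. Hence, for every expression $h$ and integer $j$,
\begin{equation}\label{eq:degree}
\deg h\le j\ \Longrightarrow\ (\det A)^j\,\hat h\text{ is a polynomial of degree at most }j(n+1).
\end{equation}
The randomized test follows at once. Choose the $x_e$ independently and uniformly from the smallest field of characteristic two with at least $2(k+1)(n+1)$ elements. If $\hat g\ne0$, apply the Schwartz--Zippel lemma~\cite{sch} to $(\det A)^{k+1}\hat g$. With probability at least $1/2$, the matrix $A$ is invertible and $\hat g$ is nonzero at the chosen point.

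The rest of this section is devoted to the deterministic test. We construct a point with a few free parameters such that no algebraic relation among the entries of a small principal submatrix of $B$ can be destroyed by freeing one more variable. We then show that $\hat g$, if it is not zero, becomes nonzero at this point once a bounded number of variables are freed.

\subsection{Stable flats}

Let $K$ be a finite field of characteristic two. From now on expressions may have coefficients in $K$, and their values lie in the ring $\OO:=K[x,1/\det A]$. A \emph{flat} is a vector
\[
\xi=p_0+s_1p_1+\dots+s_Np_N,\qquad p_0,\dots,p_N\in K^E,
\]
where the \emph{parameters} $s_i$ are indeterminates, such that $\det A(\xi)\ne0$. The $p_i$ need not be independent. Each $f\in\OO$ has a value $f(\xi)$ in the field $K(s)$.

For $U\subseteq V$, let $\RR_U:=K[b_{uv}:u,v\in U]$, a polynomial ring in $|U|^2$ variables, and let
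\[
\pp_U(\xi):=\{h\in\RR_U:\hat h(\xi)=0\}.
\]
This is a prime ideal. The dimension of $\RR_U/\pp_U(\xi)$ is the transcendence degree over $K$ of the entries $B_{uv}(\xi)$ with $u,v\in U$. We denote it by $r_U(\xi)$.

For an edge $e$, let $\xi^e$ be obtained by adding a new parameter $s_0$ to the coordinate $e$ of $\xi$. Setting $s_0=0$ shows that $\xi^e$ is a flat and that $\pp_U(\xi^e)\subseteq\pp_U(\xi)$. Thus $r_U(\xi^e)\ge r_U(\xi)$, with equality if and only if the two primes coincide. We say that $\xi$ is \emph{$L$-stable} if they coincide for every edge $e$ and every $U$ with $|U|\le L$.

We need Perron's bound in the following form, valid over any field~\cite{bms}: algebraically dependent polynomials of degree at most $d$ and of transcendence degree $r$ satisfy a nonzero polynomial relation of degree at most $d^{\,r}$.

\begin{lem}\label{lem:find-flat}
Given $G$ and $L\ge1$, one can construct a field $K$ and an $L$-stable flat with $L^2$ parameters deterministically in time $n^{O(L^4)}$.
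\end{lem}
\begin{proof}
Put $N:=L^2$, $D:=(n+1)^N$ and $W:=(D+1)^N(N+1)nD$. Let $K$ be the smallest field of characteristic two with more than $(n+1)^LW$ elements. Its order is $n^{O(N^2)}$, so it can be constructed by exhaustive search.

\smallskip\noindent\emph{Computing $r_U$.}
Consider a flat with at most $N+1$ parameters, and $r\le N$ entries $f_1,\dots,f_r$ of $B$ at that flat. Write $f_i=a_i/\Delta$, where $\Delta$ is the determinant of $A$ and $a_i$ is a cofactor. These are polynomials of degree at most $n$ in the parameters.

If the $f_i$ are algebraically dependent, then so are $z\Delta,za_1,\dots,za_r$, where $z$ is a new indeterminate. By Perron's bound, these satisfy a relation of degree at most $D$. Comparing powers of $z$, we may take it to be homogeneous, and it then gives a relation of degree at most $D$ among the $f_i$. Hence the $f_i$ are algebraically independent if and only if the polynomials
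\begin{equation}\label{eq:powers}
\Delta^{D-j_1-\dots-j_r}\,a_1^{j_1}\cdots a_r^{j_r}\qquad(j_1+\dots+j_r\le D)
\end{equation}
are linearly independent over $K$. There are at most $(D+1)^N$ of them, each of degree at most $nD$. By expanding them for every set of entries indexed by $U$, we can compute $r_U$, for $|U|\le L$, in time $n^{O(N^2)}$.

\smallskip\noindent\emph{Removing a parameter.}
Let $\xi$ have $N$ parameters and let $e$ be an edge. Denote by $\xi_\theta$ the result of substituting
\[
s_0=\theta^{N+1}+s_N\theta^N+\dots+s_1\theta
\]
in $\xi^e$. We claim that, for some $\theta\in K$, the vector $\xi_\theta$ is a flat with $r_U(\xi_\theta)\ge r_U(\xi^e)$ for all $U$ of size at most $L$.

First regard $\theta$ as an indeterminate. The substitution embeds $K(s_0,\dots,s_N)$ in $K(\theta,s_1,\dots,s_N)$. The minimal polynomial of $\theta$ over the former field is
\[
m(X)=X^{N+1}+s_NX^N+\dots+s_1X+s_0,
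\]
which is irreducible because it is monic and linear in $s_0$. Fix $U$, and choose $r:=r_U(\xi^e)\le N$ algebraically independent entries $f_1,\dots,f_r$ of $B(\xi^e)$ indexed by $U$.

Suppose that $\theta$ is algebraic over $K(f_1,\dots,f_r)$. Its minimal polynomial over that field is divisible by $m(X)$. So all the roots of $m(X)$, and therefore all of $s_0,\dots,s_N$, are algebraic over $K(f_1,\dots,f_r)$. This contradicts $r\le N$. It follows that the $f_i$ are algebraically independent over $K(\theta)$.

After the substitution, then, the polynomials~\eqref{eq:powers} in $s_1,\dots,s_N$ are linearly independent over $K(\theta)$. Their coefficients have degree at most $(N+1)nD$ in $\theta$. Some maximal minor of their coefficient matrix is thus a nonzero polynomial in $\theta$ of degree at most $W$. At any $\theta\in K$ that is not a root of this minor, they remain linearly independent; in particular $\Delta\ne0$, and $r_U(\xi_\theta)\ge r$. There are at most $(n+1)^L$ sets $U$, so the claim follows from the choice of $K$.

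\smallskip\noindent\emph{The algorithm.}
Begin with $p_0$ the incidence vector of a perfect matching and $p_1=\dots=p_N=0$. As long as there are $e$ and $U$ with $|U|\le L$ and $r_U(\xi^e)>r_U(\xi)$, try all $\theta\in K$ and replace $\xi$ by a flat $\xi_\theta$ as in the claim. Each round increases $\sum_{|U|\le L}r_U(\xi)$, which never exceeds $N(n+1)^L$. The final flat is $L$-stable, and the total time is $n^{O(N^2)}$.
\end{proof}

\subsection{Taylor expansions}

Fix a flat $\xi$, and abbreviate $\pp_U(\xi)$ to $\pp_U$. Let $t=(t_e)_{e\in E}$ be new indeterminates. The map $f\mapsto f(\xi+t)$ embeds $\OO$ in the power series ring $K(s)[[t]]$. Order the monomials in $t$ by degree, breaking ties lexicographically. The \emph{least monomial} of a nonzero $f\in\OO$ is the first monomial that occurs in $f(\xi+t)$, and the \emph{order} $\nu(f)$ is its degree. Set $\nu(0):=\infty$. Since $\det A$ has order zero, \eqref{eq:degree} gives
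\begin{equation}\label{eq:order}
\nu(\hat h)\le(n+1)\deg h\qquad\text{whenever }\hat h\ne0 .
\end{equation}

The \emph{Hasse derivatives} $\partial^\beta f\in\OO$, for vectors $\beta$ of nonnegative integers indexed by $E$, are defined by $f(x+z)=\sum_\beta(\partial^\beta f)(x)\,z^\beta$. On the series $f(\xi+t)$ they act by $t^\mu\mapsto\prod_e\binom{\mu_e}{\beta_e}\,t^{\mu-\beta}$.

Let $f\ne0$ have least monomial $t^\mu$. For a subset $I$ of the support of $\mu$, let $\mu_I$ agree with $\mu$ on $I$ and be zero elsewhere, and define
\[
f_I:=\partial^{\mu_I}f .
\]

\begin{lem}\label{lem:least}
The least monomial of $f_I$ is $t^{\mu-\mu_I}$. Moreover, let $\mathcal I$ be a nonempty family of subsets of the support of $\mu$, and let $\lambda_I\in\OO$ satisfy $\lambda_I(\xi)\ne0$ for each $I\in\mathcal I$. Then
\[
\nu\Bigl(\sum_{I\in\mathcal I}\lambda_If_I\Bigr)\le\nu(f).
\]
\end{lem}
\begin{proof}
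The operator $\partial^{\mu_I}$ sends $t^\mu$ to $t^{\mu-\mu_I}$ with coefficient one, and preserves the relative order of the monomials it does not annihilate. This proves the first assertion. Multiplication by $\lambda_I$ does not change a least monomial. The summands therefore have distinct least monomials, all of degree at most $\nu(f)$, and the first of these cannot cancel.
\end{proof}

The next lemma uses the fact that each variable occupies only two entries of $A$. We write $|\beta|$ for $\sum_e\beta_e$.

\begin{lem}\label{lem:local}
Let $T\subseteq E$, and let $U\subseteq V$ contain the ends of all edges of $T$.
\begin{enumerate}
\item If $h\in\RR_U$ and $\beta$ is supported on $T$, then $\partial^\beta\hat h$ is the value of a member of $\RR_U$.
\item Let $g$ be any expression of degree at most $k$. There is a list of at most $(1+|T|+|U|^2)^k$ elements $\psi_j\in\OO$ such that, for every $\beta$ supported on $T$,
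\[
\partial^\beta\hat g=\sum_j\hat h_{\beta j}\,\psi_j,\qquad\text{with }h_{\beta j}\in\RR_U\text{ and }\deg h_{\beta j}\le|\beta| .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $z_e=0$ for $e\notin T$. As $A(x+z)=A(x)+A(z)$ and the characteristic is two,
\[
B(x+z)=B+BYB,\qquad Y:=A(z)+A(z)BA(z)+A(z)BA(z)BA(z)+\cdots .
\]
The matrices $A(z)$ and $Y$ vanish outside $U\times U$. The coefficient of $z^\beta$ in an entry of $Y$ is a polynomial of degree at most $|\beta|$ in the entries $B_{uv}$ with $u,v\in U$. For $u,v\in U$, the series $B_{uv}(x+z)$ involves no other entries of $B$. This proves (i).

For (ii), expand $\hat g(x+z)=g(x+z,B+BYB)$ as a polynomial of degree at most $k$ in the $z_e$ with $e\in T$ and the $Y_{uv}$ with $u,v\in U$. Let the $\psi_j$ be its coefficients. Now substitute the series for $Y$ and extract the coefficient of $z^\beta$.
\end{proof}

\subsection{The Halving Lemma}

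For $U\subseteq V$, define
\[
d(U):=\min\{\nu(\hat h):h\in\pp_U\}.
\]
Always $d(U)\ge1$. Also, $d(U)$ is finite exactly when some relation among the entries indexed by $U$ holds at $\xi$ without holding identically.

\begin{lem}[\textsc{Halving Lemma}]\label{lem:halving}
Let $\xi$ be $L$-stable, and let $q$ be an integer with $2^q>L^2$. If $d(U)$ is finite and $|U|+2q\le L$, then there is a set $U'$ with $|U'|\le|U|+2q$ and $d(U')\le d(U)/2$.
\end{lem}
\begin{proof}
Choose $h\in\pp_U$ such that $f:=\hat h$ has order $d(U)$, and let $t^\mu$ be the least monomial of $f$. Let $T$ consist of $q$ edges of the support of $\mu$, or of the whole support if it has fewer than $q$ edges. Obtain $U'$ from $U$ by adding the ends of these edges. Then $|U'|\le L$. Write $\pp$ for $\pp_{U'}$.

We first show that $\partial^\beta f$ is the value of a member of $\pp$ whenever $\beta$ is supported on $T$. Let $h'\in\pp$ and $e\in T$. By stability, $\hat h'(\xi^e)=0$. So every Hasse derivative of $\hat h'$ in the single variable $x_e$ vanishes at $\xi$. By Lemma~\ref{lem:local}(i), each such derivative is the value of a member of $\RR_{U'}$, which must then lie in $\pp$. Starting from $h$ and treating the edges of $T$ in turn, we obtain the assertion.

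Since $(\partial^\mu f)(\xi)\ne0$, the set $T$ is not the whole support of $\mu$. Hence $|T|=q$, and we have $2^q$ elements $h_I\in\pp$, indexed by the subsets $I$ of $T$, with $\hat h_I=f_I$.

The localization of the polynomial ring $\RR_{U'}$ at $\pp$ is a regular local ring of dimension at most $L^2$ (see~\cite[Section~19]{mat}). If $\mathfrak m$ is its maximal ideal, then $\mathfrak m/\mathfrak m^2$ has dimension at most $L^2<2^q$ over the residue field. The classes of the $h_I$ are therefore linearly dependent. Keeping the nonzero coefficients of a dependence and clearing denominators, we find a nonempty family $\mathcal I$ and elements $\lambda_I\in\RR_{U'}\setminus\pp$ such that
\[
\sum_{I\in\mathcal I}\lambda_Ih_I\in\pp^2 .
\]
The value of any member of $\pp^2$ has order at least $2d(U')$. By Lemma~\ref{lem:least}, the value of this one has order at most $d(U)$.
\end{proof}

\subsection{The deterministic test}

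Let $c$ be the least positive integer with $2^c>(1+c+4c^2)^k$; it depends only on $k$. Put
\[
d_0:=2^ck(n+1)^2,\qquad \rho:=\lfloor\log_2d_0\rfloor+1 .
\]
Let $q$ be the least positive integer with $2^q>(2c+2q\rho)^2$, and let $L:=2c+2q\rho$. Then $\rho=O(\log n)$, $q=O(\log\log n)$ and $L=O(\log n\log\log n)$.

\begin{lem}\label{lem:support}
Let $\xi$ be $L$-stable, and let $g$ be an expression of degree at most $k$ with $\hat g\ne0$. Then the least monomial of $\hat g$ involves fewer than $c$ variables.
\end{lem}
\begin{proof}
Assume the contrary. Put $f:=\hat g$, let $T$ be a set of $c$ edges in the support of its least monomial, and let $U$ be the set of their ends. By~\eqref{eq:order}, $\nu(f)\le k(n+1)$. By Lemma~\ref{lem:local}(ii),
\[
f_I=\sum_j\hat h_{Ij}\,\psi_j\qquad(I\subseteq T),
\]
where each $h_{Ij}\in\RR_U$ has degree at most $k(n+1)$, and $j$ takes fewer than $2^c$ values.

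The $2^c$ rows of the matrix $(\hat h_{Ij})$ are linearly dependent over $K(x)$. By Cramer's rule, there is a nontrivial dependence with coefficients $\hat\lambda_I$, where each $\lambda_I$ is $0$, $1$ or a minor of $(h_{Ij})$. Thus $\lambda_I\in\RR_U$, $\deg\lambda_I\le2^ck(n+1)$, and $\sum_I\hat\lambda_If_I=0$.

By Lemma~\ref{lem:least}, one of the nonzero functions $\hat\lambda_I$ must vanish at $\xi$. By~\eqref{eq:order}, it follows that $d(U)\le d_0$. As $|U|\le2c$, the Halving Lemma can be applied $\rho$ times in succession. It produces a set $U^*$ with $d(U^*)\le d_0/2^\rho<1$, which is impossible.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:pit}]
Construct an $L$-stable flat $\xi$ by Lemma~\ref{lem:find-flat}. For each set $T$ of fewer than $c$ edges, expand $(\det A)^k\hat g$ at $\xi+t$, with $t_e=0$ for $e\notin T$. The result is a polynomial of degree at most $k(n+1)$ in fewer than $L^2+c$ variables, and can be computed in time $n^{O(L^2)}$. By Lemma~\ref{lem:support}, $\hat g=0$ if and only if all these polynomials are zero. The total time is $n^{O(L^4)}$, which is $2^{O(\log^6 n)}$.
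\end{proof}

\section{Algorithms for Problems~\ref{prb:solid} and~\ref{prb:free}}\label{sec:main}

\subsection{Proof of the Main Theorem}

Call a graph \emph{$\mathcal J$-based} if it contains a conformal bi-subdivision of a member of $\mathcal J$. We first show how to decide this for a matching covered graph $G$, using polynomially many applications of Theorem~\ref{thm:pit}.

\medskip\noindent\textsc{Case 1.} \textsl{The set $\mathcal J$ consists of the basic nonsolid bricks.}

Compute the bricks of $G$ and pass to their underlying simple graphs. By Theorems~\ref{thm:lckm} and~\ref{thm:solid-bricks}, $G$ is $\mathcal J$-based if and only if one of them is nonsolid. Theorem~\ref{thm:solid-test} reduces this to one identity test for each brick.

\medskip\noindent\textsc{Case 2.} $\mathcal J=\{\prism\}$.

By Theorems~\ref{thm:km-bricks} and~\ref{thm:prism}, we may proceed as in Case~1, after discarding every brick that is a staircase of order divisible by four, the tricorn or the Petersen graph. These exceptions are recognizable in polynomial time: a staircase can be traced rung by rung from an end triangle.

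\medskip\noindent\textsc{Case 3.} $\mathcal J=\{K_4\}$.

By Theorem~\ref{thm:k4-test} and Proposition~\ref{prp:Re}, one identity test for each edge suffices.

\medskip
The decision procedure extends to any spanning subgraph $G'$ of $G$. If $G'$ has no perfect matching, it is not $\mathcal J$-based. Otherwise, delete the edges of $G'$ that lie in none of its perfect matchings. The components of the remaining graph are matching covered. Since a bi-subdivision of a member of $\mathcal J$ is itself matching covered, $G'$ is $\mathcal J$-based if and only if one of these components is.

Suppose now that $G$ is $\mathcal J$-based. Examine its edges one at a time, deleting an edge whenever the graph stays $\mathcal J$-based without it. The property is preserved by adding edges, so the outcome is an edge-minimal $\mathcal J$-based spanning subgraph. It therefore consists of a bi-subdivision of a member of $\mathcal J$ and a perfect matching of the other vertices.

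With the deterministic test, this proves (ii). For (i), repeat each randomized test $O(n)$ times, so that the probability that any answer is wrong is at most $2^{-n}$. At the end, check that the subgraph obtained has the required form, and report that there is none if the check fails.\qed

\subsection{Pfaffian graphs}

The same method gives a deterministic counterpart of the theorem of Pant and Singh~\cite{ps}. An orientation is \emph{Pfaffian} if $\fw(C)$ is odd for every conformal cycle $C$, and a graph is \emph{Pfaffian} if it has such an orientation.

\begin{cor}
Whether a matching covered graph is Pfaffian can be decided deterministically in time $2^{O(\log^6 n)}$.
\end{cor}
\begin{proof}
Vazirani and Yannakakis~\cite{vy} reduced the problem, in polynomial time, to that of deciding whether a given orientation $\vec G$ is Pfaffian. For an edge $e=uv$, consider the weight
\[
\phi_e:=y_{uv}(1+y_{vu})\,\kappa\,(1+\fw+\tr).
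\]
Only $2$-matchings with $e$ on a cycle $C$ contribute to $S(\phi_e)$, and the sense of $C$ is prescribed. Suppose that such a $2$-matching has $r$ cycles. If $r\ge3$, its coefficient is a multiple of a finite difference of order $r-1\ge2$ of a linear function, and vanishes. If $r=2$, then $\kappa=0$. If $r=1$, the coefficient is $1+\fw(C)$. Hence $\vec G$ is Pfaffian if and only if $S(\phi_e)=0$ for every $e$. Apply Lemma~\ref{lem:jacobi} and Theorem~\ref{thm:pit}.
\end{proof}

\subsection{What remains unsolved}

Our deterministic algorithms are not polynomial, because the set $U$ grows at each of the $\rho$ applications of the Halving Lemma. Nor do they supply certificates of polynomial length for the absence of a conformal minor. The following questions, asked for solid bricks in~\cite{lckm}, therefore remain.

\begin{uprb}
Are the recognition problems for solid bricks and for $K_4$-free bricks in $\mathcal{NP}$? Do they admit deterministic polynomial-time algorithms?
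\end{uprb}

\end{document}
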